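\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{asm}{Assumption}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalK}{\mathcal{K}}
\newcommand{\Su}{\mathcal{S}_u}
\newcommand{\Sf}{\mathcal{S}_f}

\title{Randomized Packing in Many-Server Systems with General Service Times: A Fairness Measure Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many-server systems in which customers of several types share servers subject to packing constraints. The Greedy-Random algorithm of Stolyar and Zhong places each arrival uniformly at random among the occupied servers that can accept it and a stock of $Z^p$ empty servers, where $Z$ is the number of customers present. It is known to be asymptotically optimal when service times are exponential and $p$ exceeds a threshold that tends to one with the size of the servers. We prove asymptotic optimality for every $p>1/2$, all packing constraints, and all service time distributions with finite mean, positive density and square-integrable hazard rate. The same theorem shows that, in a loss system with heterogeneous servers, a randomized rule that knows nothing about the traffic earns asymptotically maximal revenue at every load. The proof identifies the fairness measure, which describes how vacant capacity is shared among the servers, by comparing the algorithm with its time reversal.
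\end{abstract}

\section{Introduction}

A data center hosts several virtual machines on each physical machine. The resulting service system differs from a classical many-server queue in that the customers of a server must fit together. Each customer is placed on arrival and is not moved afterwards, so departures continually spoil the packing. The operator wants to occupy as few servers as possible or, if the servers are limited, to lose as little revenue as possible. The benchmark is a linear program that packs the mean population optimally.

Stolyar and Zhong~\cite{sz15} propose a remarkably simple rule, called Greedy-Random (GRAND). A number of empty servers are designated as \emph{zero-servers}, and an arrival is placed uniformly at random in one of the occupied servers or zero-servers that can accept it. The rule uses no traffic parameters and solves no optimization problem. Nevertheless, it is proved in~\cite{sz21} that GRAND($Z^p$), which keeps $\lceil Z^p\rceil$ zero-servers when $Z$ customers are present, asymptotically attains the benchmark. This result requires exponential service times and an exponent $p$ that is closer to one the more customers a server can hold. It leaves two questions open: does one exponent work for all packing constraints, and does optimality survive when service times are not exponential?

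We answer both questions affirmatively. Every $p\in(1/2,1)$ works, for all packing constraints and for a class of distributions that includes the phase-type, lognormal and Lomax laws. We obtain this from one theorem on systems with several server types, each available in either unlimited or fixed supply. That theorem also covers loss systems. There, rejecting customers with a suitably small probability and placing the others uniformly at random is asymptotically revenue-optimal, whether the system is underloaded or overloaded.

We borrow some terminology from B\"uke and Qin~\cite{bq19}, who study queues in which each server holds one customer. They summarize a routing policy by its \emph{fairness measure}, the distribution of idleness among the servers. They show that if the policy is blind to the identity of idle servers, then the share of idleness of a set of servers equals its share of service completions. In a packing system, each customer type has its own notion of idleness, namely room for one more customer of that type, and GRAND is blind in the same sense. The analogue of the principle of~\cite{bq19} is one balance equation for each pair of configurations that differ by one customer. Together, these equations force a product form whose exponents solve the dual linear program.

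The difficulty is that the balance equations are needed for sets of vanishing fairness measure. In a system of size $r$, the zero-servers may carry a share as small as $r^{p-1}$, and a weak limit says nothing about them. We therefore prove a quantitative version of these equations. We use the likelihood ratio between GRAND and GRAND run backwards on the same input. It yields them with an additive error $O(r^{-1/2}\log r)$, which is negligible compared with $r^{p-1}$ when $p>1/2$. No fluid limit is needed. We do not settle the range $p\le 1/2$, nor the conjecture of~\cite{st17} on loss systems with no deliberate rejections.

\subsection{Notation}

The $i$th unit vector is $e_i$, and inequalities between vectors hold coordinatewise. We write $a\vee b=\max\{a,b\}$, $a^+=a\vee0$ and $\bar G=1-G$. The integral of $f$ against a measure $\eta$ is $\langle f,\eta\rangle$, and $\Ebb[X;A]=\Ebb[X\one_A]$. The letters $C$ and $C_M$ denote finite positive constants that may change from line to line. They depend on the primitives of the model but not on $r$, and $C_M$ may also depend on a truncation level $M$. All estimates are claimed for sufficiently large $r$.

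\section{Related Literature}

The infinite-server model with general packing constraints is due to Stolyar~\cite{st13}, whose greedy algorithms asymptotically minimize a convex approximation of the number of occupied servers. Safety stocks remove the approximation~\cite{sz13}, but these algorithms must track the number of servers in each configuration. GRAND avoids this. In~\cite{sz15} it is run with $aZ$ zero-servers and shown to be optimal in the iterated limit $r\to\infty$, $a\to0$. Our work is closest to~\cite{sz21}, which obtains optimality in a single limit for $p>1-1/(8\bar\kappa)$, where $\bar\kappa$ is of the order of the largest number of customers in a server. All of these papers assume exponential service times. The product form, and the observation that its exponents are dual variables, are due to Stolyar and Zhong. What is new here is the way in which the product form is established.

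Stolyar~\cite{st17} extends the $aZ$ version to heterogeneous servers with different costs. He also considers finitely many servers, with uniform placement and blocking only when no server has room. For subcritical loads he proves local stability of an equilibrium without blocking, and he conjectures that the stationary blocking probability vanishes. For loss systems with revenues, Psychas and Ghaderi~\cite{pg22} give a low-complexity policy that needs no traffic rates and earns at least $1/2$ of the optimal revenue, or $1-1/e$ under a monotonicity condition. Our ratio tends to one. When the parameters are known, a policy can be built from the solution of a linear program, and Hong, Xie and Wang~\cite{hxw23} achieve an optimality gap of order $\sqrt r$ in this way. Our gap is only $o(r)$, but the policy neither knows nor estimates the parameters.

The fairness measure was introduced in~\cite{bq19} to unify the diffusion limits of Atar~\cite{atar08} for servers with random rates. It has since been applied to strategic servers~\cite{brp22} and to load balancing~\cite{bmt26}. These papers use the cumulative measure in weak limit theorems, whereas we use its instantaneous version in steady state. Comparing a process with its time reversal is classical in queueing~\cite{kelly79}. Measuring irreversibility by a likelihood ratio, and deducing local equilibrium from small entropy production, are ideas from statistical mechanics~\cite{gpv88,ls99}.

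\section{Dynamics of the System Processes}

We consider systems indexed by a parameter $r$, which tends to infinity along an arbitrary sequence and is usually omitted from the notation. There are finitely many customer types $i$. Customers of type $i$ arrive according to a Poisson process of rate $\lambda_ir$, where $\lambda_i>0$, and have service time distribution $G_i$. Arrival processes and service times are mutually independent, and the service time of a customer does not depend on its placement.

\begin{asm}\label{asm:service}
Each $G_i$ has a finite mean $m_i$ and a density $g_i$ that is positive almost everywhere on $\{a>0:\bar G_i(a)>0\}$.
\end{asm}

We denote the hazard rate by $h_i=g_i/\bar G_i$, and put $\rho_i=\lambda_im_i$ and $\bar\rho=\sum_i\rho_i$. We say that the hazard rates are \emph{square-integrable} if $\int h_i^2\bar G_i\,da<\infty$ for all $i$. This holds whenever they are bounded, and also for gamma and Weibull laws with shape parameter above $1/2$.

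There are finitely many server types $s$. The \emph{configuration} of a server is the vector $k$ whose coordinate $k_i$ counts its customers of type $i$. The permitted configurations of a type-$s$ server form a finite set $\CalK_s$, which contains $0$ and is closed under the removal of customers. The server types are divided into two sets. Types $s\in\Su$ are in unlimited supply, and each occupied server costs $\gamma_s>0$ per unit time. Types $s\in\Sf$ are free and have a fixed number $n_s=\lfloor\beta_sr\rfloor$ of servers, where $\beta_s>0$. The set $\Sf$ may be empty. We assume that for each $i$ there is an $s\in\Su$ with $e_i\in\CalK_s$. We explain in Section~\ref{sec:cost} how this covers loss systems.

For $k\neq0$, let $X_{s,k}$ be the number of type-$s$ servers in configuration $k$. The number of occupied type-$s$ servers, the population vector, the total population and the cost are
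\[
N_s=\sum_{k\ne0}X_{s,k},\qquad Y=\sum_{s}\sum_{k\neq0}kX_{s,k},\qquad Z=\sum_iY_i,\qquad \Gamma=\sum_{s\in\Su}\gamma_sN_s .
\]
The benchmark is the value $\Phi$ of the feasible linear program
\begin{equation}\label{eq:lp}
\Phi=\min\Big\{\sum_{s\in\Su}\sum_{k\ne0}\gamma_sx_{s,k}\;:\;x\ge0,\ \ \sum_{s}\sum_{k\neq0}kx_{s,k}=\rho,\ \ \sum_{k\ne0}x_{s,k}\le\beta_s\text{ for }s\in\Sf\Big\}.
\end{equation}
In a stationary regime under any policy, even one that moves customers, $\Ebb X/r$ is feasible for~\eqref{eq:lp}. Hence
\begin{equation}\label{eq:lower}
\Ebb\Gamma\ge r\Phi .
\end{equation}

We now define GRAND. It has a parameter $\ell=\ell_r\geq1$ and exponents $p_s\in[0,1]$, $s\in\Su$. Put $z_s=re^{-\gamma_s\ell}$. The number of zero-servers of type $s$ is
\[
X_{s,0}=\begin{cases}\zeta_s(Z):=\big\lceil z_s\,((Z\vee1)/r)^{p_s}\big\rceil, & s\in\Su,\\ n_s-N_s,& s\in\Sf.\end{cases}
\]
A \emph{vacancy} for type $i$ is an occupied server or zero-server that can accept one more customer of type $i$. The number of vacancies is
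\[
V_i=\sum_s\ \sum_{k\geq 0:\,k+e_i\in\CalK_s}X_{s,k}.
\]
An arrival of type $i$ is placed in one of these $V_i$ vacancies, chosen uniformly at random.

The \emph{state} $\omega$ lists the customers present, with the type and the age $a_c$ of each customer $c$, and their grouping into servers of the various types. We write $\omega^c$ for the state obtained by removing $c$. The population is that of an $M/G/\infty$ queue, so the state regenerates whenever the system empties, and the mean cycle length $\tau$ is finite. From now on, $\Pbb$ and $\Ebb$ refer to the stationary regime.

\subsection{Analysis of the Population Process}

Whatever the history, a type-$i$ customer of age $a$ departs at rate $h_i(a)$. The total departure intensity of type $i$, and the expectation at a typical departure of type $i$, are therefore
\[
\Lambda_i=\sum_{c\text{ of type }i}h_i(a_c),\qquad
\Ebb_i[F(\omega,c)]=\frac1{\lambda_ir}\,\Ebb\Big[\sum_{c\text{ of type }i}h_i(a_c)F(\omega,c)\Big].
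\]
Since Poisson arrivals see time averages, the cycle formula for regenerative processes~\cite{asm03} gives, for integrable $F$,
\begin{equation}\label{eq:cycle}
\Ebb\sum_{\substack{\text{type-$i$ arrivals}\\\text{in a cycle}}}F(\omega)=\tau\lambda_ir\,\Ebb F(\omega),\qquad
\Ebb\sum_{\substack{\text{type-$i$ departures}\\\text{in a cycle}}}F(\omega,c)=\tau\lambda_ir\,\Ebb_iF(\omega,c).
\end{equation}
In both sums, $\omega$ is the state just before the event. The fluctuations of the departure intensities are measured by
\[
\delta_r=r^{-1/2}+\max_i\Ebb\Big|\frac{\Lambda_i}{\lambda_ir}-1\Big|.
\]
We call a state \emph{typical} if $|Z-\bar\rho r|\le\bar\rho r/2$.

\begin{lemma}\label{lem:pop}
We have $\delta_r\to0$, and $\delta_r\le Cr^{-1/2}$ if the hazard rates are square-integrable. Moreover, $\Ebb_i$ is the expectation of a probability measure, under which $Z(\omega^c)$ has the same Poisson distribution with mean $\bar\rho r$ as $Z(\omega)$ has under $\Ebb$.
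\end{lemma}

\begin{proof}
The ages of the customers of the different types form independent Poisson processes with intensities $\lambda_ir\bar G_i(a)\,da$. Hence $\Ebb\Lambda_i=\lambda_ir$ and $\mathrm{var}(\Lambda_i)=\lambda_ir\int h_i^2\bar G_i\,da$, which gives the bound in the square-integrable case. In general, splitting $h_i$ at a level $M$ gives
\[
\Ebb\Big|\frac{\Lambda_i}{\lambda_ir}-1\Big|\le\Big(\frac{M}{\lambda_ir}\Big)^{1/2}+2\int_{\{h_i>M\}}g_i\,da,
\]
and we let $r\to\infty$ and then $M\to\infty$. The last claim follows from the Mecke formula for Poisson processes~\cite{lp18}, because $\int h_i\bar G_i\,da=1$.
\end{proof}

In particular, the event that $\omega$ is not typical (under $\Ebb$), or that $\omega^c$ is not typical (under $\Ebb_i$), contributes an amount exponentially small in $r$ to the expectation of any quantity bounded by $C(r+Z)$. We use this repeatedly.

Let $z=\min_{s\in\Su}z_s=re^{-\bar\gamma\ell}$, where $\bar\gamma=\max_{s\in\Su}\gamma_s$. Let $\kappa\geq1$ be the smallest positive integer such that no server of a type in $\Sf$ can hold more than $\kappa$ customers. Thus $\kappa=1$ if $\Sf$ is empty, regardless of the packing constraints.

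\begin{asm}\label{asm:stock}
As $r\to\infty$, $\ell\to\infty$ and $\delta_r\,\ell\,(r/z)^\kappa\to0$.
\end{asm}

Assumptions~\ref{asm:service} and~\ref{asm:stock} are in force from now on. They imply $\sqrt r\le z\le r$, so that $1/z\le\delta_r$ and $\ell\le C\log r$.

\begin{lemma}\label{lem:vac}
In every state, $V_i$ and $\zeta_s(Z)$ lie between $1$ and $C(r+Z)$. If $\omega$ is typical, or $\omega^c$ is typical for some $c$, then
\[
z_s/C\le\zeta_s(Z)\le Cz_s,\qquad z/C\le V_i\le Cr .
\]
If $\omega^c$ is typical, then each of the numbers $X_{s,k}$ and $V_i$ differs by at most $C$ between $\omega$ and $\omega^c$.
\end{lemma}

\begin{proof}
The bounds on $\zeta_s$ follow from its definition. Those on $V_i$ follow because at most $Z$ servers are occupied and type $i$ fits in the zero-servers of some type in $\Su$. Removing a customer alters one server. It also changes $\zeta_s(Z)$ by at most $C$, because the derivative of $m\mapsto z_s(m/r)^{p_s}$ is at most $Cz_s/r\le C$ for $m\ge\bar\rho r/2$.
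\end{proof}

\subsection{The Fairness Measure}

The \emph{sites} of a state are its occupied servers, together with one symbol $o_s$ for each server type, which stands for all zero-servers of that type. An occupied server has weight $1$, and $o_s$ has weight $X_{s,0}$.

\begin{dfn}
The fairness measure $\eta_i^\omega$ of type $i$ in state $\omega$ is the probability measure that gives each site able to accept a type-$i$ customer its weight divided by $V_i(\omega)$.
\end{dfn}

Thus $\eta_i^\omega(\CalA)$ is the share of the vacancies for type $i$ that belongs to the set of sites $\CalA$. GRAND draws the site of an arrival from this measure. A departing customer $c$ of type $i$ also determines a site $v_c$ of the state $\omega^c$: this is its server if that server remains occupied, and $o_s$ if $c$ was alone in a server of type $s$. Note that $\eta_i^{\omega^c}(\{v_c\})>0$. In our setting, the analogue of the principle of~\cite{bq19} asserts that $v_c$ should be approximately distributed according to $\eta_i^{\omega^c}$.

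\section{Blind Placement Policies}

\subsection{A Related Likelihood Ratio}

Fix a type $i$ and a bounded measurable function $f(\omega^c,a_c,v)$ of the state left behind by a departure, the age of the departing customer, and a site of that state. We suppress the first two arguments. Put $\varphi_j=\log(V_j/r)$ and
\[
\varpi(Z)=\sum_{s\in\Su}\Big|\log\frac{\zeta_s(Z)}{z_s\bar\rho^{\,p_s}}\Big|.
\]

\begin{lemma}\label{lem:ratio}
We have
\begin{equation}\label{eq:ratio}
\lambda_i\,\Ebb_i\Big[f(v_c)-\log\langle e^f,\eta_i^{\omega^c}\rangle\Big]\le\sum_j\lambda_j\Big(\Ebb_j\varphi_j(\omega^c)-\Ebb\varphi_j(\omega)+2\,\Ebb\varpi(Z)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the input of one busy period, that is, on the types, arrival times and departure times of its customers. The input determines all ages. A \emph{history} is a sequence of feasible groupings of the customers present, one after each event, in which consecutive groupings differ by the insertion or deletion of the customer concerned. There are finitely many histories. Under GRAND, a history has conditional probability
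\[
P=\prod_{\text{arrivals}}\eta_j^\omega(\{v\}),
\]
where $j$ is the type of the arrival, $\omega$ is the state that it finds and $v$ is the site that it joins.

A history can also be generated backwards from the empty state at the end of the busy period. At an arrival time we delete the customer. At the departure time of a type-$j$ customer $c$ we insert it at a site drawn from $\eta_j^{\omega^c}$. This defines a probability distribution on histories,
\[
Q=\prod_{\text{departures}}\eta_j^{\omega^c}(\{v_c\}).
\]
At departures of type $i$ we may instead draw the site from the measure proportional to $e^f\eta_i^{\omega^c}$. This defines another probability distribution $Q_f$, which satisfies
\[
\log\frac{Q_f}{Q}=\sum_{\text{type-$i$ departures}}\Big(f(v_c)-\log\langle e^f,\eta_i^{\omega^c}\rangle\Big).
\]
Relative entropy is nonnegative, so $\Ebb\log(P/Q_f)\ge0$, and hence
\begin{equation}\label{eq:gibbs}
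\Ebb\log(Q_f/Q)\le\Ebb\log(P/Q).
\end{equation}

We now compute $P/Q$. Call an arrival an \emph{opening} if it joins a site $o_s$, and a departure a \emph{closing} if $v_c$ is such a site. A busy period has as many arrivals as departures, so
\[
\log\frac PQ=\sum_{\text{departures}}\varphi_j(\omega^c)-\sum_{\text{arrivals}}\varphi_j(\omega)+\sum_{\text{openings}}\log X_{s,0}(\omega)-\sum_{\text{closings}}\log X_{s,0}(\omega^c).
\]
Let $s\in\Sf$. A step of $N_s$ from $n$ to $n+1$ contributes $\log(n_s-n)$, and a step from $n+1$ to $n$ contributes its negative. These steps are equally numerous, so the contributions cancel.

Let $s\in\Su$. Openings and closings of type $s$ are equally numerous, so we may divide each $X_{s,0}$ by $z_s\bar\rho^{\,p_s}$. The last two sums together are therefore at most
\[
\sum_{\text{arrivals}}\varpi(Z(\omega))+\sum_{\text{departures}}\varpi(Z(\omega^c)).
\]
All summands are integrable by Lemmas~\ref{lem:pop} and~\ref{lem:vac}. We substitute into~\eqref{eq:gibbs}, apply~\eqref{eq:cycle} and divide by $\tau r$. By Lemma~\ref{lem:pop}, $\Ebb_j\varpi(Z(\omega^c))=\Ebb\varpi(Z)$, and we obtain~\eqref{eq:ratio}.
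\end{proof}

Blindness is what makes this computation useful. The ratio $P/Q$ involves the occupied servers only through the total numbers of vacancies, and not through the particular servers that were chosen.

\subsection{The Fairness Measure for Blind Placement}

We can now prove the quantitative fairness principle. It is the variational form of a bound on the relative entropy of $v_c$ with respect to the fairness measure.

\begin{thm}\label{thm:fair}
For every type $i$ and every bounded measurable $f$,
\[
\Ebb_i\Big[f(v_c)-\log\langle e^f,\eta_i^{\omega^c}\rangle\Big]\le C\delta_r\ell ,
\]
where $C$ does not depend on $f$.
\end{thm}

\begin{proof}
We bound the right-hand side of~\eqref{eq:ratio}. In typical states $\varpi(Z)\le C(|Z-\bar\rho r|/r+1/z)$, so $\Ebb\varpi(Z)\le C\delta_r$.

By Lemma~\ref{lem:vac}, there is a constant $C_0$ such that $|\varphi_j(\omega)|\le C_0\ell$ whenever $\omega$ or some $\omega^c$ is typical. Let $\tilde\varphi_j$ be $\varphi_j$ truncated to $[-C_0\ell,C_0\ell]$. The same lemma gives $|\varphi_j(\omega^c)-\tilde\varphi_j(\omega)|\le C/z$ when $\omega^c$ is typical. Atypical states contribute exponentially small amounts, so
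\[
\Ebb_j\varphi_j(\omega^c)-\Ebb\varphi_j(\omega)\le\Ebb_j\tilde\varphi_j(\omega)-\Ebb\tilde\varphi_j(\omega)+\frac Cz
=\Ebb\Big[\Big(\frac{\Lambda_j}{\lambda_jr}-1\Big)\tilde\varphi_j(\omega)\Big]+\frac Cz\le C_0\ell\delta_r+\frac Cz .
\]
Since $1/z\le\delta_r$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:sets}
Let $\CalA$ be a set of sites of $\omega^c$ and let $\psi\in[0,1]$, both depending measurably on $(\omega^c,a_c)$. Then
\[
\tfrac12\,\Ebb_i\big[\psi\,\eta_i^{\omega^c}(\CalA)\big]-C\delta_r\ell\ \le\ \Ebb_i\big[\psi;\,v_c\in\CalA\big]\ \le\ 2\,\Ebb_i\big[\psi\,\eta_i^{\omega^c}(\CalA)\big]+C\delta_r\ell .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:fair} to $f=-\psi\one_\CalA$ and to $f=\psi\one_\CalA$. Use $\log(1+x)\le x$, together with $1-e^{-\psi}\ge\psi/2$ and $e^\psi-1\le2\psi$.
\end{proof}

Our next task is to pass from departures to numbers of servers. For exponential service times, the departure rate from a configuration is proportional to the number of servers in it. In general this fails, because the customers in a rare configuration might have unusual ages. We avoid the problem by counting only servers whose customers all have moderate hazard rates.

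Fix $M>1$. A customer $c$ of type $i$ is \emph{regular} if $1/M\le h_i(a_c)\le M$. A server is regular if all its customers are regular, so zero-servers are regular. Let $\hat X_{s,k}$ be the number of regular type-$s$ servers in configuration $k$, so that $\hat X_{s,0}=X_{s,0}$. With $R_i=\{a:1/M\le h_i(a)\le M\}$, define
\[
\vartheta_i=\int_{R_i}g_i\,da,\qquad \varepsilon_M=\frac1M+\sum_i\lambda_i\int_{[0,\infty)\setminus R_i}\bar G_i\,da .
\]
By Assumption~\ref{asm:service}, $\vartheta_i\to1$ and $\varepsilon_M\to0$ as $M\to\infty$. We take $M$ so large that $\vartheta_i\ge1/2$ for all $i$ and $\varepsilon_M\le\beta_s/3$ for all $s\in\Sf$. The number of irregular customers is Poisson with mean $(\varepsilon_M-1/M)r$. Hence, with probability tending to one,
\begin{equation}\label{eq:irregular}
\sum_{s,k}\big(X_{s,k}-\hat X_{s,k}\big)\le\varepsilon_Mr .
\end{equation}

\begin{lemma}\label{lem:balance}
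There is a constant $A=A(M)>1$ with the following property. Let $k\in\CalK_s$ and $k_i\ge1$, and put
\[
q=\hat X_{s,k-e_i}/V_i,\qquad b=\hat X_{s,k}/r .
\]
Then $\Ebb[q;\,q\ge Ab]+\Ebb[b;\,b\ge Aq]\le C_M\delta_r\ell$.
\end{lemma}

\begin{proof}
Let $\theta=b/(q+b)$, with $\theta=0$ if $q+b=0$. We mark values in the state $\omega^c$ by a prime. If $\omega^c$ is typical, Lemma~\ref{lem:vac} and the fact that only one server is altered give $|q-q'|+|b-b'|\le C/z$. The identity $bq'-b'q=(b-b')q'+b'(q'-q)$ then shows that
\begin{equation}\label{eq:theta}
(q+b)\,|\theta-\theta'|\le|q-q'|+|b-b'|\le C/z .
\end{equation}
The first inequality also holds when $q+b$ or $q'+b'$ vanishes.

Let $\chi:[0,1]\to[0,1]$ have a Lipschitz constant depending only on $M$. We apply Corollary~\ref{cor:sets} with
\[
\psi=\chi(\theta')\one\{c\text{ is regular}\},
\]
and with $\CalA$ the set of regular sites of $\omega^c$ that have type $s$ and configuration $k-e_i$. Then $\eta_i^{\omega^c}(\CalA)=q'$. We evaluate the two expectations that appear in the corollary.

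The customer $c$ is regular and $v_c\in\CalA$ precisely when $c$ belongs, in $\omega$, to a regular type-$s$ server in configuration $k$. Let $B$ be the sum of $h_i(a_c)/(\lambda_ir)$ over the type-$i$ customers of these servers. By regularity there is $L=L(M)\geq1$ such that
\[
b/L\le B\le Lb .
\]
Since $B\le L(q+b)$, it follows from~\eqref{eq:theta} that replacing $\theta'$ by $\theta$ causes an error of at most $C_M/z$. Therefore
\begin{equation}\label{eq:first}
\big|\Ebb_i[\psi;\,v_c\in\CalA]-\Ebb[B\chi(\theta)]\big|\le C_M/z .
\end{equation}

Next, \eqref{eq:theta} gives $|q'\chi(\theta')-q\chi(\theta)|\le C_M/z$ when $\omega^c$ is typical. The sum of $h_i(a_c)/(\lambda_ir)$ over all regular type-$i$ customers has mean $\vartheta_i$ and variance at most $M/(\lambda_ir)$. Since $q\chi(\theta)\le1$, we get
\begin{equation}\label{eq:second}
\big|\Ebb_i[\psi q']-\vartheta_i\,\Ebb[q\chi(\theta)]\big|\le C_M\big(1/z+r^{-1/2}\big).
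\end{equation}
Combining~\eqref{eq:first} and~\eqref{eq:second} with Corollary~\ref{cor:sets}, and using $1/2\le\vartheta_i\le1$, we obtain
\begin{equation}\label{eq:two}
\Ebb\big[(q/4-B)\chi(\theta)\big]\le C_M\delta_r\ell,\qquad \Ebb\big[(B-2q)\chi(\theta)\big]\le C_M\delta_r\ell .
\end{equation}

In the first inequality, take $\chi(\theta)=1$ for $\theta\le1/(1+16L)$ and $\chi(\theta)=0$ for $\theta\ge1/(1+8L)$, with linear interpolation. Where $\chi(\theta)>0$ we have $8Lb\le q$, and thus $q/4-B\ge q/8$. Hence $\Ebb[q;\,q\ge16Lb]\le C_M\delta_r\ell$.

In the second inequality, take $\chi(\theta)=0$ for $\theta\le4L/(1+4L)$ and $\chi(\theta)=1$ for $\theta\ge8L/(1+8L)$, again with linear interpolation. Where $\chi(\theta)>0$ we have $b\ge4Lq$, and thus $B-2q\ge b/(2L)$. Hence $\Ebb[b;\,b\ge8Lq]\le C_M\delta_r\ell$. The lemma follows with $A=16L$.
\end{proof}

Lemma~\ref{lem:balance} relates neighboring configurations unless both are very rare. We now show that the zero-servers keep every configuration from being that rare. Put $u_i=\log(r/V_i)$.

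\begin{lemma}\label{lem:product}
With probability tending to one, for all $s$ and all $k\in\CalK_s$,
\begin{equation}\label{eq:product}
X_{s,0}\ge \frac{r(z/r)^\kappa}{C_M}\qquad\text{and}\qquad\big|\log\hat X_{s,k}-\log X_{s,0}-u\cdot k\big|\le C_M .
\end{equation}
\end{lemma}

\begin{proof}
By Assumption~\ref{asm:stock}, we can choose $\Delta=\Delta_r$ with $\delta_r\ell/\Delta\to0$ and $\Delta/(z/r)^\kappa\to0$. By Lemma~\ref{lem:balance} and Markov's inequality, the following holds with probability tending to one, simultaneously for all $(s,k,i)$ with $k_i\geq1$:
\begin{equation}\label{eq:step}
\frac{\hat X_{s,k-e_i}}{V_i}\vee\frac{\hat X_{s,k}}{r}>\Delta
\quad\Longrightarrow\quad
\frac{r}{AV_i}\,\hat X_{s,k-e_i}\le\hat X_{s,k}\le\frac{Ar}{V_i}\,\hat X_{s,k-e_i}.
\end{equation}
We work on this event, intersected with the events that the state is typical and that~\eqref{eq:irregular} holds. Then $1/C\le r/V_i\le Cr/z$ by Lemma~\ref{lem:vac}.

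For $s\in\Su$, the first claim in~\eqref{eq:product} follows from $X_{s,0}\ge z/C$. Let $s\in\Sf$. At least $n_s-\varepsilon_Mr\ge\beta_sr/3$ servers of type $s$ are regular, so $\hat X_{s,k}\ge r/C$ for some $k\in\CalK_s$. We pass from $k$ to $0$ by removing one customer at a time, which takes at most $\kappa$ steps. We claim that after $m$ steps the count is at least $r(z/r)^m/C_M$. Indeed, if this holds for some $m<\kappa$, then the count exceeds $r\Delta$. Thus~\eqref{eq:step} applies, and the next count is smaller by a factor of at most $ACr/z$. This proves the first claim for all $s$.

Now start at $0$ and reach an arbitrary $k\in\CalK_s$ by adding one customer at a time. If the current count is at least $r(z/r)^\kappa/C_M$, then the count divided by $V_i$ exceeds $\Delta$, because $V_i\le Cr$. Thus~\eqref{eq:step} applies, and the next count is at least the current one divided by $AC$. The number of steps is bounded, so~\eqref{eq:step} applies at every step. Multiplying these inequalities gives the second claim.
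\end{proof}

\subsection{Convergence of the Cost}\label{sec:cost}

We are ready to prove our main result.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{asm:service} and~\ref{asm:stock}, the stationary cost of GRAND satisfies
\[
\Ebb\big|\Gamma/r-\Phi\big|\to0 ,
\]
and the distance from $(X_{s,k}/r)_{k\neq0}$ to the set of optimal solutions of~\eqref{eq:lp} tends to zero in probability.
\end{thm}

\begin{proof}
Fix $M$ as above. We work on the event that the state is typical, that \eqref{eq:irregular} and~\eqref{eq:product} hold, and that $|Y_i/r-\rho_i|\le r^{-1/4}$ for all $i$. Its probability tends to one. Define
\[
y_i=\frac{u_i^+}{\ell},\qquad \pi_s=\frac{\log(r/X_{s,0})}{\ell},\qquad \sigma_{s,k}=\pi_s-y\cdot k .
\]
We show that $y$ and $\pi$ are approximate dual variables for~\eqref{eq:lp}, with slacks $\sigma_{s,k}$.

By Lemma~\ref{lem:vac} and~\eqref{eq:product}, for large $r$ we have $0\le y_i\le\bar\gamma+1$ and $|\pi_s|\le\kappa\bar\gamma+1$. Hence $|\sigma_{s,k}|\le C$, with $C$ independent of $M$. Moreover,
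\begin{equation}\label{eq:price}
|\pi_s-\gamma_s|\le C/\ell\qquad\text{for }s\in\Su .
\end{equation}
Since $u_i\ge-C$, the product form~\eqref{eq:product} can be written as
\[
\big|\log(\hat X_{s,k}/r)+\ell\sigma_{s,k}\big|\le C_M .
\]
Using $\hat X_{s,k}\le Cr$ and $te^{-\ell t}\le1/\ell$, we deduce approximate dual feasibility and approximate complementary slackness:
\begin{equation}\label{eq:slack}
\sigma_{s,k}\ge-\frac{C_M}{\ell},\qquad \sigma_{s,k}\frac{\hat X_{s,k}}r\le\frac{C_M}\ell .
\end{equation}

Let $\sum'$ denote the sum over all $(s,k)$, except $k=0$ when $s\in\Su$. By~\eqref{eq:irregular} and the second inequality in~\eqref{eq:slack},
\[
\sum_{s\in\Su}\pi_s\frac{N_s}r+\sum_{s\in\Sf}\pi_s\frac{n_s}r-y\cdot\frac Yr={\sum}'\sigma_{s,k}\frac{X_{s,k}}r\le\frac{C_M}\ell+C\varepsilon_M .
\]
Together with~\eqref{eq:price} and $\ell\le C\log r$, this gives
\begin{equation}\label{eq:primal}
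\frac\Gamma r\le y\cdot\rho-\sum_{s\in\Sf}\pi_s\beta_s+\frac{C_M}\ell+C\varepsilon_M .
\end{equation}
Let $x^*$ be optimal for~\eqref{eq:lp}, and put $x^*_{s,0}=\beta_s-\sum_{k\ne0}x^*_{s,k}\geq0$ for $s\in\Sf$. By the first inequality in~\eqref{eq:slack} and by~\eqref{eq:price},
\begin{equation}\label{eq:dual}
-\frac{C_M}\ell\le{\sum}'\sigma_{s,k}x^*_{s,k}\le\Phi+\sum_{s\in\Sf}\pi_s\beta_s-y\cdot\rho+\frac C\ell .
\end{equation}
Combining~\eqref{eq:primal} and~\eqref{eq:dual}, we find that with probability tending to one
\begin{equation}\label{eq:gap}
\Gamma/r\le\Phi+C_M/\ell+C\varepsilon_M .
\end{equation}

Letting $r\to\infty$ and then $M\to\infty$ shows that $(\Gamma/r-\Phi)^+\to0$ in probability. Since $\Gamma\le\bar\gamma Z$, the variables $\Gamma/r$ are uniformly integrable, so this convergence also holds in mean. By~\eqref{eq:lower}, it follows that $\Ebb|\Gamma/r-\Phi|\to0$. Finally, the vectors $(X_{s,k}/r)_{k\ne0}$ are tight, and every weak limit is almost surely feasible for~\eqref{eq:lp} with cost $\Phi$.
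\end{proof}

\begin{remark}
Suppose that the hazard rates are bounded away from $0$ and $\infty$, as for exponential and hyperexponential laws. Then every customer is regular for large $M$, and the last term in~\eqref{eq:gap} can be dropped. In this case $\Gamma\le r\Phi+Cr/\ell$ with probability tending to one.
\end{remark}

\subsubsection*{Systems with Unlimited Servers}

When $\Sf$ is empty we have $\kappa=1$, and the packing constraints do not enter Assumption~\ref{asm:stock}.

\begin{cor}\label{cor:grand}
Suppose that $\Sf$ is empty and that Assumption~\ref{asm:service} holds.
\begin{enumerate}[(i)]
\item If the hazard rates are square-integrable and $0<\alpha<1/(2\bar\gamma)$, then GRAND with $\lceil(Z\vee1)^{1-\alpha\gamma_s}\rceil$ zero-servers of type $s$ satisfies $\Ebb\Gamma/r\to\Phi$. In particular, with one server type, GRAND($Z^p$) asymptotically minimizes the number of occupied servers for every $p\in(1/2,1)$ and all packing constraints.
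\item Without any further condition on the hazard rates, GRAND with $\lceil a^{\gamma_s}(Z\vee1)\rceil$ zero-servers of type $s$ satisfies $\lim_{a\to0}\limsup_{r\to\infty}\Ebb\Gamma/r=\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $\ell=\alpha\log r$ and $p_s=1-\alpha\gamma_s$. By Lemma~\ref{lem:pop}, $\delta_r\ell\,r/z\le Cr^{\alpha\bar\gamma-1/2}\log r\to0$, so Theorem~\ref{thm:main} applies.

For (ii), take $\ell=\log(1/a)$ and $p_s=1$. Suppose that the claim fails. By~\eqref{eq:lower}, there are $a_m\to0$ and $r_m\to\infty$ along which $\Ebb\Gamma/r-\Phi$ stays above a positive constant, and each $r_m$ can be chosen as large as we wish. Since $\delta_r\to0$, we can choose them so that Assumption~\ref{asm:stock} holds. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsubsection*{Loss Systems}

Suppose now that only the servers of the types in $\Sf$ exist, and normalize $\sum_s\beta_s=1$, so that $r$ is the size of the system. Customers may be rejected, and an admitted customer of type $i$ pays $\gamma_i>0$ per unit time in service. Fix $\alpha>0$ with $2\kappa\alpha\max_i\gamma_i<1$, and consider the following rule.

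\begin{quote}
When a type-$i$ customer arrives and $W_i$ servers can accept it, reject it with probability $\lceil r^{1-\alpha\gamma_i}\rceil/(\lceil r^{1-\alpha\gamma_i}\rceil+W_i)$. Otherwise place it in one of these $W_i$ servers, chosen uniformly at random.
\end{quote}

The rule depends on neither the arrival rates nor the service time distributions.

\begin{cor}\label{cor:loss}
Suppose that Assumption~\ref{asm:service} holds and that the hazard rates are square-integrable. Under this rule, the mean stationary revenue rate divided by $r$ converges to
\[
\max\Big\{\sum_i\gamma_i\sum_{s\in\Sf}\sum_kk_ix_{s,k}\;:\;x\ge0,\ \ \sum_{s\in\Sf}\sum_kkx_{s,k}\le\rho,\ \ \sum_kx_{s,k}\le\beta_s\text{ for }s\in\Sf\Big\},
\]
which no policy can exceed. If some feasible $x$ carries the entire load $\rho$, then the rejection probability of every type tends to zero.
\end{cor}

\begin{proof}
For each $i$, introduce a fictitious server type in $\Su$ with configurations $\{0,e_i\}$, cost $\gamma_i$ and exponent $p_s=0$. Let a rejected customer spend its service time in such a server. With $\ell=\alpha\log r$, the rule is exactly GRAND. Assumption~\ref{asm:stock} holds by Lemma~\ref{lem:pop} and the choice of $\alpha$.

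The revenue rate is $\sum_i\gamma_iY_i-\Gamma$, and the displayed maximum equals $\sum_i\gamma_i\rho_i-\Phi$. The first claim therefore follows from Theorem~\ref{thm:main} and~\eqref{eq:lower}. By Little's law, $\Ebb\Gamma/r$ is the sum over $i$ of $\gamma_i\rho_i$ times the rejection probability of type $i$. This gives the second claim, because $\Phi=0$ in that case.
\end{proof}

\section{Conclusion}

We have shown that uniformly random placement, with a sublinear stock of empty servers, packs a large service system asymptotically optimally. When servers are unlimited, any exponent above $1/2$ suffices for all packing constraints, and the conclusion holds for a broad class of service time distributions. The same mechanism maximizes revenue in loss systems without knowledge of the traffic. The proof gives an analogue of the fairness principle of B\"uke and Qin for shared servers, with an error small enough to control configurations that form a vanishing fraction of the system.

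Two problems remain open. The first is the range $p\le1/2$. There the bound of Theorem~\ref{thm:fair} may exceed the share of the zero-servers, so it no longer controls the rarest configurations. The second is the conjecture in~\cite{st17}. Corollary~\ref{cor:loss} proves vanishing blocking for a version of that algorithm with a vanishing amount of deliberate rejection, and our argument needs these rejections to bound the number of vacancies from below. Both problems seem to call for a fairness principle whose error is proportional to the measure of the set.

\begin{thebibliography}{99}

\bibitem{asm03} S.~Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.

\bibitem{atar08} R.~Atar. Central limit theorem for a many-server queue with random service rates. \emph{Annals of Applied Probability}, 18, 2008.

\bibitem{brp22} B.~B\"uke, G.~dos Reis, and V.~Platonov. Many-server queueing systems with heterogeneous strategic servers in heavy traffic. arXiv:2211.04158, 2022.

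\bibitem{bmt26} B.~B\"uke, A.~Mukhopadhyay, and \"O.~Tekin. Load balancing with individually heterogeneous servers. arXiv:2607.13748, 2026.

\bibitem{bq19} B.~B\"uke and W.~Qin. Many-server queues with random service rates in the Halfin-Whitt regime: A measure-valued process approach. arXiv:1905.04198, 2019.

\bibitem{gpv88} M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Communications in Mathematical Physics}, 118, 1988.

\bibitem{hxw23} Y.~Hong, Q.~Xie, and W.~Wang. Near-optimal stochastic bin-packing in large service systems with time-varying item sizes. \emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems}, 7, 2023.

\bibitem{kelly79} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{lp18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

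\bibitem{ls99} J.~L. Lebowitz and H.~Spohn. A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics. \emph{Journal of Statistical Physics}, 95, 1999.

\bibitem{pg22} K.~Psychas and J.~Ghaderi. A theory of auto-scaling for resource reservation in cloud services. \emph{Stochastic Systems}, 12, 2022.

\bibitem{st13} A.~L. Stolyar. An infinite server system with general packing constraints. \emph{Operations Research}, 61, 2013.

\bibitem{st17} A.~L. Stolyar. Large-scale heterogeneous service systems with general packing constraints. \emph{Advances in Applied Probability}, 49, 2017.

\bibitem{sz13} A.~L. Stolyar and Y.~Zhong. A large-scale service system with packing constraints: Minimizing the number of occupied servers. In \emph{Proceedings of ACM SIGMETRICS}, 2013.

\bibitem{sz15} A.~L. Stolyar and Y.~Zhong. Asymptotic optimality of a greedy randomized algorithm in a large-scale service system with general packing constraints. \emph{Queueing Systems}, 79, 2015.

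\bibitem{sz21} A.~L. Stolyar and Y.~Zhong. A service system with packing constraints: Greedy randomized algorithm achieving sublinear in scale optimality gap. \emph{Stochastic Systems}, 11, 2021.

\end{thebibliography}

\end{document}
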